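\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}
\numberwithin{equation}{section}

\title{A Sharp Dimension Bound for Neighborly Embeddings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper determines the dimension needed to embed all $n$-dimensional spaces in a $k$-neighborly way, meaning that any $k$ points form the exact contact set of a supporting hyperplane. Perles raised the question for manifolds in 1982, and Kalai and Wigderson gave the upper bound $2k(k-1)n$. We prove that every separable metric space of dimension $n$ has a $k$-neighborly topological embedding in dimension $2k(n+1)$. For no $k$ and $n$ can this number be lowered, even for polyhedra. It follows that the answer to Perles' question is $(2+o(1))kn$ when $k$ and $n$ grow and $n$ is a power of two. We obtain the same answer for smooth embeddings if in addition $k=o(n)$. As in the theory of super-resolution, the supporting hyperplanes are dual certificates, found by prescribing a value and a slope at each interpolation node. In that language, $2k(n+1)+1$ continuous measurements recover any $k$ positive sources in an $n$-dimensional domain, and in general no smaller number does.
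\end{abstract}

\section{Introduction}

\subsection{Neighborly embeddings}

The moment curve $t\mapsto(t,t^2,\ldots,t^{2k})$ has a property which is hard to imagine in three dimensions: for any $k$ of its points, some hyperplane touches the curve at these points and leaves the rest strictly on one side. The reason is that affine functions restrict to polynomials of degree at most $2k$, and one of these is
\begin{equation}\label{eq:square}
p(t)=(t-t_1)^2\cdots(t-t_k)^2 .
\end{equation}
This observation goes back to Carath\'eodory and is the source of the cyclic polytopes \cite{Gale}.

Perles asked what happens when the curve is replaced by a manifold (see \cite{KW}). What is the least dimension $d(k,n)$ of a Euclidean space containing an $n$-manifold with the same property? Using all monomials of degree at most $2k$ in $n$ variables shows that $d(k,n)$ is finite, but is very wasteful. A positive combination of $k$ points depends on only $k(n+1)$ parameters. We show that twice this number of dimensions always suffices, for manifolds and for all other $n$-dimensional spaces, and that some spaces need all of them.

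\subsection{Setting and main result}

An embedding is a homeomorphism onto its image, unless we call it smooth. Dimension means covering dimension, which has its usual value for manifolds and polyhedra. Throughout, $k\ge1$.

\begin{definition}[Neighborliness]
An embedding $\Phi:X\to\R^d$ is $k$-neighborly if, for every $S\subset X$ with $|S|\le k$, some affine function vanishes on $\Phi(S)$ and is positive on $\Phi(X\setminus S)$.
\end{definition}

\begin{theorem}\label{thm:main}
Every separable metric space of dimension at most $n$ has a $k$-neighborly embedding in $\R^{2k(n+1)}$. For every $k\ge1$ and $n\ge0$, there is a compact $n$-dimensional polyhedron with no $k$-neighborly embedding in a smaller dimension.
\end{theorem}

Two boundary cases are classical. For $n=0$ we find the dimension $2k$ of the moment curve. For $k=1$ we find $2n+2$, which comes from placing the space on the sphere $S^{2n+1}$ by the Menger--N\"obeling theorem. The coordinates we construct do not depend on $k$. Just as for the moment curve, there is one infinite sequence of functions, and one keeps the first $2k(n+1)$ of them.

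\subsection{Manifolds}

Neighborliness passes to subsets, so $d(k,n)$ is the least dimension for $\R^n$ itself. Write $\alpha(m)$ for the number of ones in the binary expansion of $m$.

\begin{corollary}\label{cor:perles}
For all $k,n\ge1$ we have $d(k,n)\le 2k(n+1)$. If $n$ is a power of two, then
\begin{equation}\label{eq:perles}
2kn-(n-1)\alpha(k)\le d(k,n)\le 2kn+2k .
\end{equation}
Moreover, for all $k,n\ge1$ there is a closed smooth $n$-manifold, possibly disconnected, with no $k$-neighborly embedding in dimension less than $k(2n-\alpha(n))$.
\end{corollary}

Since $\alpha(m)\le1+\log_2m$, the two sides of \eqref{eq:perles} are asymptotic to $2kn$ as $k,n\to\infty$, at any relative rate. The last assertion shows that the dimension needed to accommodate \emph{every} $n$-manifold is $(2+o(1))kn$ as $n\to\infty$ through all integers, uniformly in $k$.

\subsection{Smoothness}

The embeddings in Theorem \ref{thm:main} come from an infinite process, and we do not claim that they are differentiable. Perles' question can also be read as asking for a smooth submanifold. A second construction shows that smoothness does not change the leading term when $k$ is small compared with $n$.

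\begin{theorem}\label{thm:smooth}
Every closed smooth manifold of dimension $n\ge1$ has a smooth $k$-neighborly embedding in dimension at most $(2k+1)(n+k+3)$.
\end{theorem}

This bound is $2kn+O(n+k^2)$. Both asymptotic statements after Corollary \ref{cor:perles} therefore hold for smooth embeddings when $k\to\infty$ and $k=o(n)$.

\subsection{Comparison with related work}

The closest earlier result is the bound $d(k,n)\le2k(k-1)n$ of Kalai and Wigderson \cite{KW}, for $k\ge2$. It is the best published bound we know, and Corollary \ref{cor:perles} improves it for all $k\ge3$ and $n\ge2$. Vassiliev \cite{Vas} studied smooth embeddings that stay neighborly under perturbation, and proved an asymptotic lower bound of $2kn-n$ for them. Leroux and Rademacher \cite{LR} treat a weaker notion, in which only generic finite subsets have to be neighborly.

A continuous map is \emph{$m$-regular} if any $m$ distinct points have linearly independent images. If $\Phi$ is $k$-neighborly, then $(1,\Phi)$ is $(2k+1)$-regular. All our lower bounds come from this fact and classical topology: the van Kampen--Flores argument \cite{Mat}, Stiefel--Whitney classes \cite{MS}, and a theorem of Chisholm \cite{Chi}. The new content of the paper is in the upper bounds.

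Regular maps can be produced by general position \cite{Bol}. For $\R^n$, Buczy\'nski, Januszkiewicz, Jelisiejew and Micha{\l}ek \cite{BJJM} obtain $(2k+1)$-regular maps with $2k(n+1)$ coordinates. Theorem \ref{thm:main} achieves the stronger property of neighborliness, on every $n$-dimensional space, with one more function, namely the constant. Generic projection does not do this, because the set of directions to be avoided has nonempty interior.

Several devices in our proofs have precedents. Inserting a vertex close to a face while preserving neighborliness is the theme of Shemer's sewing construction \cite{She}. Building a space from sheets over a cube is as in Pasynkov's partial products \cite{Pas}. Lemma \ref{lem:anti} is a truncated form of an antidiagonal argument from quantum information \cite{CMW,Chen}.

\subsection{Connections to super-resolution}

Neighborliness is the geometric form of sparse nonnegative recovery \cite{DT,SC}. On an interval, $2k+1$ moments determine any $k$ positive point sources \cite{dCG}. Our results give the corresponding count in every dimension.

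\begin{corollary}\label{cor:recovery}
Let $X$ be a compact metric space of dimension at most $n$. There are $2k(n+1)+1$ continuous functions whose integrals distinguish each nonnegative measure supported on at most $k$ points from every other finite nonnegative measure on $X$. For some $n$-dimensional polyhedron, fewer functions cannot do so.
\end{corollary}

Our method has a parallel in this subject. Cand\`es and Fernandez-Granda \cite{CFG} build a dual certificate by imposing two linear conditions at each node, one on the value and one on the derivative. They solve the resulting system by a perturbation argument, and verify the required inequality separately near the nodes and away from them. We also impose two conditions at each node, but let the ``value'' and the ``slope'' at a node be arbitrary linear functionals on polynomials in one variable. With this freedom the nodes can be made to fill out an $n$-dimensional space.

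\subsection{Organization of the paper}

Section \ref{sec:cont} constructs the embeddings of Theorem \ref{thm:main}, and Section \ref{sec:smooth} those of Theorem \ref{thm:smooth}. Section \ref{sec:lower} proves the lower bounds and the two corollaries. Section \ref{sec:disc} describes what remains open.

\section{Continuous Embeddings}\label{sec:cont}

\subsection{Dual polynomials}

Let $\cP$ be the space of real polynomials in a variable $t$, and $\cP_m$ the subspace of those of degree less than $m$. A \emph{node} is an index $v$ equipped with two linear functionals $F_v,G_v$ on $\cP$, which we call its value and its slope. The basic example is the \emph{point node} at $z\in\R$, for which $F_z(p)=p(z)$ and $G_z(p)=p'(z)$.

Let $V$ be a finite set of nodes. We say that $T\subset V$ is \emph{certified in $V$} if two conditions hold.
\begin{itemize}
\item[(C1)] The map $p\mapsto(F_v(p),G_v(p))_{v\in T}$ is a bijection from $\cP_{2|T|}$ to $\R^{2|T|}$. Consequently there is a unique monic polynomial $p_T$ of degree $2|T|$ with
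\begin{equation}\label{eq:interp}
F_v(p_T)=G_v(p_T)=0,\qquad v\in T .
\end{equation}
\item[(C2)] $F_v(p_T)>0$ for all $v\in V\setminus T$.
\end{itemize}
The dual polynomial $p_T$ depends only on the nodes in $T$, and $p_\emptyset=1$. If $V$ consists of distinct point nodes, every subset is certified and $p_T$ has the form \eqref{eq:square}.

To see the purpose of the slopes, think of the nodes as vertices of a triangulation, and suppose that we add the midpoint $c$ of an edge $ab$. A certificate that vanishes at $a$ and $b$ must lie above its chord at $c$. One that vanishes at $a$ and $c$ must lie below its chord there. The slope conditions produce the correct sign in both cases, without increasing the degree.

\subsection{Proof of the upper bound in Theorem \ref{thm:main}}

Every separable metric space embeds in a compact metric space of the same dimension \cite[Chapter V]{HW}. We may therefore assume that $X$ is compact, and it is enough to prove the following statement.

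\begin{proposition}\label{prop:main}
Let $X$ be a compact metric space of dimension at most $n$. There are continuous functions $f_0,f_1,\ldots$ on $X$ such that, for every finite $S\subset X$, the span of $f_0,\ldots,f_{2|S|(n+1)}$ contains a function $q_S$ with
\begin{equation}\label{eq:cert}
q_S=0\ \text{ on } S,\qquad q_S>0\ \text{ on } X\setminus S .
\end{equation}
\end{proposition}

Indeed, the case $S=\emptyset$ shows that a multiple of $f_0$ is positive. After dividing all the functions by it, we may take $f_0=1$. The case $|S|=1$ shows that $\Phi=(f_1,\ldots,f_{2k(n+1)})$ is injective, hence an embedding, and \eqref{eq:cert} says that it is $k$-neighborly.

The proposition rests on two lemmas. The first inserts a new node close to an average of old ones.

\begin{lemma}\label{lem:insert}
Let $V$ be a finite set of nodes, let $B\subset V$ be nonempty, and put $\bar F=|B|^{-1}\sum_{b\in B}F_b$. There is a new node $c$, depending on a parameter $\delta>0$, such that $F_c(p)\to\bar F(p)$ for each $p\in\cP$ as $\delta\to0$, and such that the following holds for all small $\delta$ and every $T$ certified in $V$.
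\begin{enumerate}
\item[(a)] $T$ is certified in $V\cup\{c\}$.
\item[(b)] If $B\subset T$, then $T\cup\{c\}$ is certified in $V\cup\{c\}$.
\item[(c)] If $B\subset T$ and $b\in B$, then $T'=(T\setminus\{b\})\cup\{c\}$ is certified in $V\cup\{c\}$. Furthermore, $p_{T'}\to p_T$ as $\delta\to0$.
\end{enumerate}
\end{lemma}

The second lemma says where to insert nodes, and involves no polynomials. A \emph{frame} on $X$ consists of a finite index set $V$, continuous functions $\lambda_v\ge0$ ($v\in V$) with sum one, and a choice for each $x\in X$ of a set $C(x)\subset V$ such that
\[
|C(x)|=n+1,\qquad \lambda_v(x)=0\ \text{ for } v\notin C(x).
\]
No continuity is required of $C$. We write $C(S)=\bigcup_{x\in S}C(x)$.

A frame $(V\cup\{c\},\lambda',C')$ is a \emph{refinement} of $(V,\lambda,C)$ along a nonempty set $B\subset V$ if
\begin{equation}\label{eq:refine}
\lambda'_b=\lambda_b-\lambda'_c/|B|\quad(b\in B),\qquad \lambda'_v=\lambda_v\quad(v\in V\setminus B),
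\end{equation}
and $C'$ obeys the following rule. If $B\not\subset C(x)$, then $C'(x)=C(x)$. If $B\subset C(x)$, then $C'(x)$ is obtained from $C(x)\cup\{c\}$ by deleting one element of $B\cup\{c\}$.

\begin{lemma}\label{lem:frames}
For $X$ as in Proposition \ref{prop:main}, there are frames $(V_j,\lambda^j,C_j)$, $j\ge0$, each a refinement of the one before and with $|V_0|=n+1$, and there are indices $j_1<j_2<\cdots$, with the following property. If $x\neq y$, then for all sufficiently large $r$,
\[
\lambda^{j_r}_v(y)=0\quad\text{for every } v\in C_{j_r}(x).
\]
\end{lemma}

\begin{proof}[Proof of Proposition \ref{prop:main}]
Take the frames of Lemma \ref{lem:frames}. We turn their indices into nodes, one at a time, so that $C_j(S)$ is certified in $V_j$ for all $j$ and all finite $S$. Start with $n+1$ distinct point nodes. If the frame $j+1$ refines the frame $j$ along $B$, let the new index be the node $c$ of Lemma \ref{lem:insert}, with a small $\delta$ to be specified.

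To see that the property persists, put $T=C_j(S)$ and $T'=C_{j+1}(S)$. If no $x\in S$ has $B\subset C_j(x)$, then $T'=T$. Otherwise $B\subset T$, and $T'$ is $T\cup\{c\}$ with at most one element of $B\cup\{c\}$ removed. Lemma \ref{lem:insert} certifies $T'$ in every case. Note also that $|T'|\ge|T|$.

Now define
\[
f_{j,i}(x)=\sum_{v\in V_j}\lambda^j_v(x)F_v(t^i),\qquad
q_{j,S}(x)=\sum_{v\in V_j}\lambda^j_v(x)F_v(p_{C_j(S)}).
\]
By \eqref{eq:interp} and (C2), $q_{j,S}$ is nonnegative and vanishes on $S$. Let $m_j>0$ be the minimum of $F_v(p_T)$ over all $T$ certified in $V_j$ and all $v\in V_j\setminus T$, and put
\[
\eta_j=2^{-j-2}\min(1,m_0,\ldots,m_j),\qquad\text{so that}\qquad\sum_{i\ge j}\eta_i\le m_j/2 .
\]
In passing from $j$ to $j+1$, we choose $\delta$ so small that
\begin{enumerate}
\item[(i)] $\|f_{j+1,i}-f_{j,i}\|_\infty\le\eta_j$ for $i\le j$;
\item[(ii)] whenever $|T'|=|T|$ in the notation above, the coefficients of $p_{T'}-p_T$ are at most $\eta_j$ in magnitude, and $\|q_{j+1,S}-q_{j,S}\|_\infty\le\eta_j$.
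\end{enumerate}
This is possible. Indeed, \eqref{eq:refine} gives $f_{j+1,i}-f_{j,i}=\lambda^{j+1}_c\,(F_c-\bar F)(t^i)$ and
\[
\|q_{j+1,S}-q_{j,S}\|_\infty\le\max_{v\in V_j}|F_v(p_{T'}-p_T)|+|(F_c-\bar F)(p_{T'})| .
\]
These quantities tend to zero with $\delta$ by Lemma \ref{lem:insert}, and only finitely many pairs $(T,T')$ occur as $S$ varies.

By (i), $f_{j,i}$ converges uniformly to a continuous function $f_i$. Fix a finite set $S$. The integers $|C_j(S)|$ are nondecreasing and at most $|S|(n+1)$, so they are constant from some index $J$ on. By (ii), $p_{C_j(S)}$ converges to a polynomial $\sum_i a_it^i$ of degree at most $2|S|(n+1)$. Hence $q_{j,S}$ converges to $q_S=\sum_ia_if_i$, which vanishes on $S$.

Finally, let $y\notin S$. Lemma \ref{lem:frames} provides $j\ge J$ such that $\lambda^j_v(y)=0$ for all $v\in C_j(S)$. Then $q_{j,S}(y)\ge m_j$, and (ii) yields
\[
q_S(y)\ge m_j-\sum_{i\ge j}\eta_i\ge m_j/2>0 . \qedhere
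\]
\end{proof}

\subsection{Proofs of Lemmas}

\subsubsection{Proof of Lemma \ref{lem:insert}}

There are finitely many certified sets, so the parameters below can be chosen for all of them at once.

We first claim that a point node at a large $z\in\R$ has the following property: if $T$ is certified in $V$, then $T$ and $T\cup\{z\}$ are both certified in $V\cup\{z\}$. For $T$ this only requires $p_T(z)>0$, which holds because $p_T$ is monic. For $T\cup\{z\}$, observe that the polynomials annihilated by $F_z$ and $G_z$ are those of the form $(1-t/z)^2u$. As $z\to\infty$, the functionals
\[
u\mapsto F_v\big((1-t/z)^2u\big),\qquad u\mapsto G_v\big((1-t/z)^2u\big)
\]
converge to $F_v$ and $G_v$ on the finite-dimensional space $\cP_{2|T|+1}$. For large $z$, those with $v\in T$ therefore have no common nonzero null vector in $\cP_{2|T|}$. This is (C1) for $T\cup\{z\}$. Their monic null vector $u_z$ of degree $2|T|$ tends to $p_T$, and $p_{T\cup\{z\}}=z^2(1-t/z)^2u_z$. Thus $z^{-2}F_v(p_{T\cup\{z\}})\to F_v(p_T)>0$ for $v\in V\setminus T$, which is (C2).

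Fix such a $z$. It will not be kept as a node, and serves only to define $c$. Put $\bar G=|B|^{-1}\sum_{b\in B}G_b$, and attach to each $p\in\cP$ the cubic
\[
h_p(s)=\bar F(p)+\bar G(p)\,s+p(z)\,s^2+p'(z)\,s^3 .
\]
The new node reads the value and the derivative of this cubic at $\delta$:
\begin{equation}\label{eq:newnode}
F_c(p)=h_p(\delta),\qquad G_c(p)=h_p'(\delta).
\end{equation}
Clearly $F_c\to\bar F$ and $G_c\to\bar G$ on each $\cP_m$ as $\delta\to0$.

(a) We need $F_c(p_T)>0$. If $B\not\subset T$, then $\bar F(p_T)>0$, and this holds for small $\delta$. If $B\subset T$, then $\bar F(p_T)=\bar G(p_T)=0$, so
\[
F_c(p_T)=\delta^2\big(p_T(z)+\delta p_T'(z)\big),
\]
which is positive for small $\delta$.

(b) Suppose that $F_v(p)=G_v(p)=0$ for all $v\in T$. As $B\subset T$, the cubic $h_p$ has a double zero at $0$. It also has a double zero at $\delta$ if and only if it vanishes identically, that is, if and only if $p(z)=p'(z)=0$. Hence the functionals of $T\cup\{c\}$ and those of $T\cup\{z\}$ annihilate the same polynomials. This gives (C1) and $p_{T\cup\{c\}}=p_{T\cup\{z\}}$, and (C2) follows from the choice of $z$.

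(c) As $\delta\to0$, the functionals of $T'$ converge to $\bar F$, $\bar G$ and the $F_v,G_v$ with $v\in T\setminus\{b\}$. These span the same space as the functionals of $T$. Therefore (C1) holds for small $\delta$, and $p:=p_{T'}$ tends to $p_T$. In particular $F_v(p)>0$ for all $v\in V\setminus T$ when $\delta$ is small.

It remains to check the discarded node $b$. All other elements of $B$ lie in $T'$, so $F_b(p)=|B|\,\bar F(p)$. The two conditions at $c$ give
\[
0=h_p(\delta)-\delta h_p'(\delta)=\bar F(p)-\delta^2p(z)-2\delta^3p'(z).
\]
Hence $\delta^{-2}F_b(p)\to|B|\,p_T(z)>0$, and (C2) holds for small $\delta$. \qed

\subsubsection{Proof of Lemma \ref{lem:frames}}

We use a theorem of Hurewicz (see \cite[\S45]{Kur}): a compact metric space of dimension at most $n$ admits a continuous map $g$ into the $n$-simplex $\Delta$ whose nonempty fibers are zero-dimensional. For the bound on $d(k,n)$ alone, one can take $X=\Delta$ and let $g$ be the identity.

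Along with the frame we maintain a triangulation of $\Delta$ and a labeling $\pi$ of the indices by its vertices, such that for every $x$,
\begin{equation}\label{eq:label}
\pi(C(x))\text{ is the vertex set of an $n$-simplex},\qquad g(x)=\sum_v\lambda_v(x)\pi(v).
\end{equation}
Initially $\Delta$ is not subdivided, $V_0=C(x)$ is its vertex set, and the $\lambda_v(x)$ are the barycentric coordinates of $g(x)$. Let $H_w$ denote the piecewise affine function equal to one at the vertex $w$ and zero at the other vertices. Then \eqref{eq:label} implies
\begin{equation}\label{eq:hat}
\lambda_v(x)=H_{\pi(v)}(g(x)),\qquad v\in C(x).
\end{equation}
Put $U_v=\{\lambda_v>0\}$. We use two operations.

\emph{Bisection.} Subdivide an edge $ww'$ of the triangulation at its midpoint, cutting in two each simplex that contains it. For each pair $B=\{a,b\}$ with $\pi(a)=w$ and $\pi(b)=w'$ in turn, refine along $B$ with $\lambda'_c=2\min(\lambda_a,\lambda_b)$, and label $c$ by the midpoint. When $B\subset C(x)$, delete an element of $B$ at which the minimum is attained. When $B\not\subset C(x)$, we have $\lambda'_c(x)=0$ and nothing changes at $x$. A point $x$ is affected by exactly one of these refinements if its simplex contains $ww'$, and by none otherwise. Thus \eqref{eq:label} holds afterwards for the new triangulation.

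\emph{Splitting.} Suppose that $U_a$ is the disjoint union of open sets $U$ and $U'$, possibly empty. Refine along $B=\{a\}$ with $\lambda'_c=\lambda_a\mathbf 1_U$. This function is continuous because $\lambda_a$ vanishes on the boundary of $U$. Set $\pi(c)=\pi(a)$, and replace $a$ by $c$ in $C(x)$ exactly when $x\in U$. This preserves \eqref{eq:label}, and the new sets $U_c$ and $U_a$ are $U$ and $U'$.

Bisections can make all edges as short as we like. Indeed, bisecting a longest edge, of length $\ell$, creates only edges of length at most $\sqrt3\,\ell/2$, by the formula for the median of a triangle. So finitely many such steps reduce the maximal length by the factor $\sqrt3/2$.

We proceed in rounds $r=1,2,\ldots$. Each fiber $g^{-1}(w)$ is compact and at most zero-dimensional, so it is covered by finitely many disjoint open sets of diameter less than $1/r$. By compactness, these sets also cover $g^{-1}(O_w)$ for some neighborhood $O_w$ of $w$. Choose $0<\rho\le1/r$ so that every ball of radius $\rho$ in $\Delta$ lies in some $O_w$. In round $r$, we first bisect until all edges are shorter than $\rho$. Then $g(U_v)$ lies within distance $\rho$ of $\pi(v)$, so $U_v$ is a finite disjoint union of open sets of diameter less than $1/r$. We next split, at least once, until every $U_v$ has diameter less than $1/r$. Let $j_r$ be the index of the resulting frame.

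Suppose that in this frame $v\in C(x)$ and $\lambda_v(y)>0$. Then $v\in C(y)$ too, and \eqref{eq:label} gives $|g(x)-g(y)|\le2/r$. If $g(x)\neq g(y)$, this is impossible for large $r$. If $g(x)=g(y)$, then \eqref{eq:hat} gives $\lambda_v(x)=\lambda_v(y)>0$, so $x$ and $y$ both lie in $U_v$. For $x\ne y$, this is again impossible for large $r$. \qed

\section{Smooth Embeddings}\label{sec:smooth}

Let $M$ be a closed smooth $n$-manifold with a fixed finite atlas, and put $N=n+k+2$. Given smooth functions $\psi_0,\ldots,\psi_{2N}$ on $M$, let $W$ be the span of
\begin{equation}\label{eq:W}
\sum_{i+j=s}(i-j)^{2\ell}\,\psi_i\psi_j,\qquad 0\le s\le2N,\qquad
0\le\ell\le\begin{cases}k,& s\text{ even},\\ k-1,& s\text{ odd},\end{cases}
\end{equation}
with $0^0=1$. Then $\dim W\le D:=(2k+1)(N+1)$. We look for certificates among the functions in $W$ whose values and gradients vanish on $S$.

\subsection{Proof of Theorem \ref{thm:smooth}}

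An \emph{obstruction} is a nonzero functional $\sigma=\sum_x\sigma_x$ on $C^\infty(M)$ of the following kind. The sum runs over at most $D+k+1$ distinct points. In a chart around $x$,
\begin{equation}\label{eq:obs}
\sigma_x(f)=af(x)+\partial_vf(x)+\sum_{l=1}^{\rho}\partial_{e_l}^2f(x),
\end{equation}
where $a\in\R$, $v\in\R^n$, $\rho\ge0$ and the linearly independent vectors $e_l\in\R^n$ depend on $x$. Finally, all but at most $k$ of the $\sigma_x$ are positive multiples of the evaluation $\delta_x$.

\begin{lemma}\label{lem:dual}
If no obstruction annihilates $W$, then for every $S\subset M$ with $|S|\le k$ there is a function in $W$ which vanishes on $S$ and is positive elsewhere.
\end{lemma}

\begin{lemma}\label{lem:anti}
Let $(H_{ij})_{0\le i,j\le2N}$ be a real symmetric matrix with at most $k$ negative eigenvalues. If $\sum_{i+j=s}(i-j)^{2\ell}H_{ij}=0$ for all $s,\ell$ as in \eqref{eq:W}, then $H_{ij}=0$ whenever $i+j\le2N$.
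\end{lemma}

\begin{lemma}\label{lem:generic}
The functions $\psi_i$ can be chosen so that no obstruction annihilates $W$.
\end{lemma}

Choose the $\psi_i$ by Lemma \ref{lem:generic}. Lemma \ref{lem:dual} with $S=\emptyset$ gives a positive $q_0\in W$. Complete it to a basis $q_0,\ldots,q_d$ and put $\Phi=(q_1/q_0,\ldots,q_d/q_0)$. By the same lemma, $\Phi$ is injective and $k$-neighborly. If its differential at $x$ killed a vector $v\ne0$, then $f\mapsto\partial_v(f/q_0)(x)$ would be an obstruction annihilating $W$. So $\Phi$ is a smooth embedding, and $d<D=(2k+1)(n+k+3)$. \qed

\subsection{Proofs of Lemmas}

\subsubsection{Proof of Lemma \ref{lem:dual}}

Let $W_S$ consist of the functions in $W$ whose values and gradients vanish on $S$. Choose a smooth function $\omega$, positive off $S$, which equals $|y-x|^2$ in a chart near each $x\in S$. Let $E\subset W_S^*$ be the set of functionals
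\[
f\mapsto f(y)/\omega(y)\quad(y\notin S),\qquad f\mapsto\tfrac12\partial_e^2f(x)\quad(x\in S,\ |e|=1).
\]
By Taylor's formula and the compactness of $M$, the set $E$ is compact. If its convex hull misses the origin, separation gives $q\in W_S$ on which all these functionals are positive, and we are done.

Otherwise, by Carath\'eodory's theorem, a convex combination of at most $D+1$ of them vanishes on $W_S$. On $W$, it therefore agrees with a linear combination of values and first derivatives at $S$. Subtracting the latter gives a functional $\sigma$ that annihilates $W$. Its second-order part at each $x\in S$ is positive semidefinite, so diagonalization puts $\sigma_x$ in the form \eqref{eq:obs}. Also $\sigma\ne0$, since it has a positive mass off $S$ or a nonzero second-order part. Thus $\sigma$ is an obstruction, contrary to the hypothesis. \qed

\subsubsection{Proof of Lemma \ref{lem:anti}}

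Suppose not, and let $s\le2N$ be the least index for which $I=\{i:H_{i,s-i}\ne0\}$ is nonempty. The set $I$ is invariant under $i\mapsto s-i$. The principal submatrix indexed by $I$ has nonzero entries on its antidiagonal and zeros above it. It is therefore nonsingular and has a zero principal block of size $\lfloor|I|/2\rfloor$. Such a matrix has at least $\lfloor|I|/2\rfloor$ negative eigenvalues, so $\lfloor|I|/2\rfloor\le k$.

It follows that $I$ has at most $k+1$ elements $i\le s/2$ when $s$ is even, and at most $k$ when $s$ is odd. The numbers $(2i-s)^2$ are distinct for these $i$. After symmetric entries are combined, the hypothesis is a Vandermonde system in the corresponding $H_{i,s-i}$, with at least as many equations as unknowns. So these entries vanish, a contradiction. \qed

\subsubsection{Proof of Lemma \ref{lem:generic}}

We first describe the bilinear form $(f,h)\mapsto\sigma(fh)$ of an obstruction, discarding any terms $\sigma_x=0$. If $\sigma_x=a\delta_x$, then $\sigma_x(fh)=\pm L(f)L(h)$ with $L=\sqrt{|a|}\,\delta_x$. This term involves one functional and $n+1$ parameters. Otherwise $v\ne0$ or $\rho\ge1$, and with $L=\sigma_x-\frac a2\delta_x$ the Leibniz rule gives
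\[
\sigma_x(fh)=f(x)L(h)+h(x)L(f)+2\sum_{l=1}^\rho\partial_{e_l}f(x)\,\partial_{e_l}h(x).
\]
The $\rho+2$ functionals $\delta_x,L,\partial_{e_1},\ldots,\partial_{e_\rho}$ are linearly independent. In terms of them the form is nondegenerate, with exactly one negative eigenvalue. This term involves $(\rho+2)n+1$ parameters.

Thus the obstructions fall into finitely many smooth families, on each of which
\[
\sigma(fh)=\beta(\Lambda_\theta f,\Lambda_\theta h).
\]
Here $\beta$ is a fixed nondegenerate symmetric form on some $\R^r$, $r\ge1$, with at most $k$ negative eigenvalues. The parameter $\theta$ runs over a manifold of dimension at most $r(n+1)$. The map $\Lambda_\theta$ consists of $r$ independent functionals of the $2$-jets at the points of $\sigma$.

If $\sigma$ annihilates $W$, then Lemma \ref{lem:anti} applies to $H_{ij}=\sigma(\psi_i\psi_j)$. Hence the tuple of vectors $u_i=\Lambda_\theta\psi_i$ belongs to the real algebraic set
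\[
Z=\{(u_0,\ldots,u_{2N})\in(\R^r)^{2N+1}:\ \beta(u_i,u_j)=0\text{ for } i+j\le2N\}.
\]
We claim that $Z$ has codimension at least $r(n+2)$. For $0\le i<N$, let $E_i$ be the span of $u_0,\ldots,u_i$ and $d_i$ its dimension, with $E_{-1}=0$ and $d_{-1}=0$. The form $\beta$ vanishes on $E_i$, so $d_i\le k$. Therefore $d_i=d_{i-1}$ for at least $N-k=n+2$ indices $i$. Fix the sequence $(d_i)$ and choose $u_0,\ldots,u_{2N}$ in this order. For each such $i$, the vector $u_i$ is confined to $E_{i-1}$, of codimension $r-d_i$. The vector $u_{2N-i}$ is confined to the $\beta$-orthogonal complement of $E_i$, of codimension $d_i$. Each such $i$ thus contributes $r$ to the codimension, which proves the claim.

Let $\mathcal V$ be a finite-dimensional space of smooth functions realizing arbitrary $2$-jets at any $D+k+1$ points. For example, embed $M$ in a Euclidean space and take the polynomials of a sufficiently high degree. For $\psi\in\mathcal V^{2N+1}$, the map $(\theta,\psi)\mapsto(\Lambda_\theta\psi_i)_i$ is a submersion, since it is linear and onto for fixed $\theta$. The preimage of $Z$ is then a finite union of manifolds of dimension at most
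\[
\dim\mathcal V^{2N+1}+r(n+1)-r(n+2)<\dim\mathcal V^{2N+1}.
\]
Its projection to $\mathcal V^{2N+1}$ has measure zero. There are finitely many families, so almost every $\psi$ works. \qed

\section{Lower Bounds}\label{sec:lower}

If $\Phi:X\to\R^d$ is $k$-neighborly, then $\Psi=(1,\Phi)$ is $(2k+1)$-regular. Indeed, a nontrivial relation among the images of at most $2k+1$ distinct points has coefficients of both signs, and we may assume that at most $k$ are negative. Applying the affine function that vanishes at exactly those points gives a contradiction.

\subsection{Proof of the lower bound in Theorem \ref{thm:main}}\label{sec:flores}

Let $Y$ be the $n$-skeleton of the $(2n+2)$-simplex, that is, the set of probability vectors in $\R^{2n+3}$ with at most $n+1$ nonzero entries. Let $X$ be the disjoint union of $k$ copies of $Y$ and a point $x_*$. We show that a $(2k+1)$-regular map $\Psi:X\to\R^m$ must have $m\ge2k(n+1)+1$. Taking $\Psi=(1,\Phi)$ then finishes the proof.

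Let $\Psi_i$ be the restriction of $\Psi$ to the $i$th copy, extended to the cone over $Y$ by $\Psi_i(ay)=a\Psi_i(y)$, $a\ge0$. Let $L\subset\R^{2n+3}$ be the subspace of vectors with zero sum. For $u\in L$, subtract the median entry from all the entries, and let $u^+$ and $u^-$ be the positive and negative parts of the result. Both lie in the cone over $Y$, their supports are disjoint, and they both vanish only if $u=0$. Also $(-u)^\pm=u^\mp$. The map
\[
(u_1,\ldots,u_k,a)\mapsto a\Psi(x_*)+\sum_{i=1}^k\big(\Psi_i(u_i^+)-\Psi_i(u_i^-)\big)
\]
from $L^k\times\R$ to $\R^m$ is continuous and odd. By regularity it vanishes only at the origin. The Borsuk--Ulam theorem gives $m\ge\dim(L^k\times\R)=2k(n+1)+1$. \qed

\subsection{Proof of Corollary \ref{cor:perles}}

The upper bound is Theorem \ref{thm:main}. Chisholm's theorem \cite{Chi} states that, if $n$ is a power of two, an $m$-regular map on $\R^n$ has at least $n(m-\alpha(m))+\alpha(m)$ coordinates. Apply it to $(1,\Phi)$ with $m=2k+1$. Since $\alpha(2k+1)=\alpha(k)+1$, we obtain \eqref{eq:perles}.

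For the last assertion, write $n$ as a sum of distinct powers $2^a$, and let $M_0$ be the product of the corresponding real projective spaces $\R P^{2^a}$. Each factor has nonzero dual Stiefel--Whitney class in degree $2^a-1$, so $\bar w_{n-\alpha(n)}(M_0)\ne0$ \cite[\S4]{MS}. Let $P$ be the projectivized tangent bundle of $M_0$, and $\xi\in H^1(P;\mathbb Z/2)$ the class of its tautological line bundle. The cohomology of $P$ is free over that of $M_0$ on $1,\xi,\ldots,\xi^{n-1}$, with the relation $\sum_iw_i\xi^{n-i}=0$. Hence the coefficient of $\xi^{n-1}$ in $\xi^{n-1+j}$ is $\bar w_j$. In particular $\xi^h\ne0$ for $h=2n-\alpha(n)-1$.

Let $M$ be the disjoint union of $k$ copies of $M_0$, and let $\Phi:M\to\R^d$ be $k$-neighborly. Fix a Riemannian metric and a small $\varepsilon>0$. For unit tangent vectors $v_1,\ldots,v_k$, one on each copy, the differences
\[
\Phi(\exp(\varepsilon v_i))-\Phi(\exp(-\varepsilon v_i)),\qquad 1\le i\le k,
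\]
are linearly independent by regularity, and the $i$th is odd in $v_i$. They embed the sum of the $k$ tautological bundles over $P^k$ in the trivial bundle of rank $d$. The complement has rank $d-k$ and total Stiefel--Whitney class $\prod_i(1+\xi_i)^{-1}$. This class has the nonzero K\"unneth component $\xi_1^h\cdots\xi_k^h$. Therefore $d-k\ge kh$, which is $d\ge k(2n-\alpha(n))$. \qed

\subsection{Proof of Corollary \ref{cor:recovery}}

Use the functions $f_0,\ldots,f_{2k(n+1)}$ of Proposition \ref{prop:main}. Let $\mu\ge0$ be supported on $S$, with $|S|\le k$, and let $\nu\ge0$ have the same integrals. Then $\int q_S\,d\nu=0$, so $\nu$ is supported on $S$. Integrating $q_{S\setminus\{x\}}$ shows that the two measures have the same mass at each $x\in S$.

Conversely, suppose that $m$ functions have the stated property. A nontrivial linear relation among their values at $2k+1$ points would give two distinct nonnegative measures with equal integrals, one of them supported on at most $k$ points. So the functions form a $(2k+1)$-regular map, and Section \ref{sec:flores} applies. \qed

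\section{Discussion}\label{sec:disc}

We have shown that $2k(n+1)$ is the exact dimension for $k$-neighborly embeddings of $n$-dimensional spaces. The proof explains the number: each of the $k$ points is carried by $n+1$ nodes, and each node imposes one condition on the value and one on the slope.

\subsection{Improvement}

We have not found $d(k,n)$ exactly. For powers of two, the two sides of \eqref{eq:perles} differ by $O(k+n\log k)$. For other $n$, we can only apply the lower bound to the largest power of two below $n$, which loses up to a factor of two. A similar gap is present in the theory of regular maps \cite{BJJM}. The moment curve shows that $\R^n$ can need fewer dimensions than the worst polyhedron, and it is natural to ask whether $d(k,n)\le2kn$ always holds.

\subsection{Extensions}

Theorem \ref{thm:smooth} has the optimal leading term only when $k$ is large and $k=o(n)$. We do not know whether smooth embeddings in dimension $(2+o(1))kn$ exist for larger $k$. Nor have we studied noise. The margins $m_j$ in Section \ref{sec:cont} decay very quickly, so Corollary \ref{cor:recovery} is a statement about identifiability, and a quantitatively stable version may require more measurements.

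\end{document}
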